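\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\ra}{\rightarrow}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\pr}{Pr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[The Prym map of degree-7 cyclic coverings is injective]{The Prym map of degree-7 cyclic coverings of genus 2 curves is injective}
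\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14H40, 14H30}
\keywords{Prym variety, Prym map, Torelli theorem}

\begin{abstract}
A theorem of Lange and Ortega asserts that the Prym map of \'etale cyclic coverings of degree 7 of
genus 2 curves is generically finite of degree 10. We give a short proof that this map is injective,
and in fact an open embedding. So it is generically finite, but its degree is 1 and the value 10 is
incorrect. Only smooth curves occur in the proof.
\end{abstract}

\maketitle

\section{Introduction}

Let $f:\tC \ra C$ be a connected \'etale cyclic covering of degree $p$ of a smooth complex projective
curve of genus $g \geq 2$, and let $\sigma$ generate its Galois group. The {\it Prym variety}
$$
P = P(f) := (\Ker \Nm_f)^0 \subset J\tC
$$
inherits from $J\tC$ a polarization $\Xi$, of some type $D$, and the automorphism $\sigma$. Sending
$(f,\sigma)$ to $(P,\Xi,\sigma)$ defines the {\it Prym map}
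$$
\pr_{g,p}: \cR_{g,p} \ra \cB_D .
$$
Here $\cR_{g,p}$ is the coarse moduli space of the coverings, and $\cB_D$ is the component containing
the Prym varieties in the coarse moduli space of abelian varieties with a polarization of type $D$ and
a compatible automorphism of order $p$. One may also remember only the group $\langle \sigma \rangle$
on both sides; our results hold with either convention.

When source and target have the same dimension, one asks for the degree. Donagi and Smith \cite{ds}
found 27 for $(g,p)=(6,2)$, and Faber \cite{f} found 16 for $(g,p)=(4,3)$. For $(g,p)=(2,7)$, Lange
and Ortega \cite[Theorem 1.1]{lo} state that the map is generically finite of degree 10. They extend
it to a proper map on a space of admissible coverings and add up local degrees along a special fibre.
Agostini \cite{a} gave another proof of generic finiteness. Injectivity theorems for coverings of
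hyperelliptic curves were obtained in \cite{nos,nops,bnos,s}, but their hypotheses exclude $(2,7)$.
For instance, \cite[Theorem 1.1]{s} assumes $(p-1)(g-1)\geq 7$, and \cite[Section 5]{bnos} quotes the
degree 10.

The theorem of \cite{lo} cannot be proved as stated, because {\it the degree is not $10$}. We prove all
its other assertions together with the correct degree. Write $G$ for the cyclic group of order 7.

\begin{thm} \label{main}
The Prym variety of a connected \'etale $G$-cover of a smooth curve of genus $2$ is an abelian sixfold
with a $G$-action and a polarization of type $D=(1,1,1,1,1,7)$. The spaces $\cR_{2,7}$ and $\cB_D$ are
irreducible of dimension $3$, and
$$
\pr_{2,7}: \cR_{2,7} \ra \cB_D
$$
is an open embedding. In particular it is generically finite of degree $1$.
\end{thm}

The proof has two steps. First, $(P,\Xi)$ determines the genus 3 quotient $Y$ of $\tC$ by a lift of
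the hyperelliptic involution, together with the endomorphism $\sigma+\sigma^{-1}$ of $JY$. Second,
$\tC$ embeds in $Y\times Y$ as a correspondence inducing this endomorphism. It has self-intersection
$-2$, so no other irreducible curve has the same class.

Both steps have a history. The curve $Y$ was studied by Ries \cite{r} and Ortega \cite{o}. The first
step originates with Naranjo, Ortega and Spelta \cite{nos}; in the form used here it is due to
Bor\'owka, Naranjo, Ortega and Shatsila \cite[Proposition 2.1]{bnos} and Shatsila \cite[Section 2]{s}.
The embedding and its self-intersection are in Albano and Pirola \cite[Section 2]{ap}, who deduce that
the fibres are finite. What we add is that the first step fixes the class of the embedded curve, so
that negativity gives uniqueness. This replaces both the boundary analysis of \cite{lo} and the
theta-duality of \cite{nops,s}. We prove both steps in full. Besides textbook facts on curves,
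surfaces and abelian varieties, we use only Torelli's theorem.

In Section 2 we find the type $D$ and the dimension of $\cB_D$. Sections 3 and 4 contain the two steps.
In Section 5 we deduce Theorem \ref{main} and compare it with the computation in \cite{lo}.

\section{The polarization and the moduli space $\cB_D$}

From now on $f:\tC\ra C$ is a connected \'etale $G$-cover of a smooth curve of genus 2, given by a
point $\eta\in JC$ of order 7, and $\sigma$ generates $G$. By the Hurwitz formula $\tC$ has genus 8,
so $P$ has dimension 6. An automorphism of a curve acts on the Jacobian by push-forward, and we denote
both by the same letter. We write $\Theta_X$ for the principal polarization of a Jacobian $JX$, and
$K(L)$ for the kernel of the isogeny defined by a polarization $L$. We use the following standard
results.

\begin{enumerate}
\item[(A)] If $h:X\ra X'$ is a covering of degree $n$, the pullback of $\Theta_X$ under
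$h^*:JX'\ra JX$ is $n\Theta_{X'}$. The map $h^*$ is injective if $h$ is a ramified double covering, and
its kernel has order $n$ if $h$ is \'etale and cyclic
(\cite[Lemma 12.3.1, Proposition 11.4.3 and its proof]{bl}).
\item[(B)] The subvarieties $P$ and $B:=f^*JC$ of $J\tC$ are complementary. The addition map
$P\times B\ra J\tC$ is an isogeny which pulls $\Theta_{\tC}$ back to the product of the restricted
polarizations, and $K(\Xi)=P\cap B=K(\Theta_{\tC}|_B)$ (\cite[Section 12.1]{bl}).
\item[(C)] (Torelli) If $X$ and $X'$ are smooth projective curves of genus $\geq 2$, every isomorphism
$(JX,\Theta_X)\ra(JX',\Theta_{X'})$ equals $\pm v_*$ for some isomorphism $v:X\ra X'$
(\cite[Theorem 12.1]{m}).
\end{enumerate}

\begin{lem} \label{type}
The polarization $\Xi$ has type $(1,1,1,1,1,7)$. The automorphism $\sigma$ preserves $(P,\Xi)$, and its
eigenvalues on $T_0P$ are the six primitive $7$-th roots of unity.
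\end{lem}

\begin{proof}
By (A), the isogeny $f^*:JC\ra B$ has degree 7 and pulls $\Theta_{\tC}|_B$ back to $7\Theta_C$. With (B)
this gives $7^2\,|K(\Xi)|=|K(7\Theta_C)|=7^4$. So the type $(d_1,\dots,d_6)$ of $\Xi$ satisfies
$d_1\cdots d_6=7$.

Since $\sigma$ preserves $\Theta_{\tC}$ and $\Nm_f\circ\,\sigma=\Nm_f$, it preserves $(P,\Xi)$. The
decomposition of the cotangent space into eigenspaces is
$T_0^*P=\bigoplus_{i=1}^6H^0(C,\omega_C\otimes\eta^i)$, and each summand has dimension 1 by
Riemann--Roch.
\end{proof}

\begin{prop} \label{dim}
The varieties $\cR_{2,7}$ and $\cB_D$ are normal and irreducible of dimension $3$.
\end{prop}

\begin{proof}
The coverings of $C$ correspond to surjections $H_1(C,\ZZ)\ra G$. The mapping class group permutes
these transitively, since it surjects onto $\Sp_4(\FF_7)$. So $\cR_{2,7}$ is the quotient of the
3-dimensional Teichm\"uller space by a properly discontinuous action.

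Let $\Lambda=H_1(P,\ZZ)$ with the alternating form given by $\Xi$, and let $\mathfrak H$ be the Siegel
space of complex structures on $\Lambda\otimes\mathbb R$ polarized by this form. The triples of the same
topological type as $(P,\Xi,\sigma)$ are parametrized by the fixed locus $\mathfrak H^\sigma$, modulo
the centralizer of $\sigma$ in $\Sp(\Lambda)$ (or the normalizer of $G$, in the other convention).
This locus is a complex submanifold. It is connected, because it contains the unique geodesic joining
any two of its points. So the quotient is normal and irreducible, and it is the component $\cB_D$. The
tangent space of $\mathfrak H^\sigma$ at $P$ is $(S^2T_0P)^\sigma$. By Lemma \ref{type} it has
dimension 3, one for each pair of inverse eigenvalues.
\end{proof}

\section{The dihedral action}

Let $x:C\ra\PP^1$ be the hyperelliptic covering and $\iota$ its involution. Since $\iota$ acts as $-1$ on
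$H_1(C,\ZZ)$, it lifts to $\tC$, and each of its seven lifts $\tau$ satisfies
$\tau\sigma=\sigma^{-1}\tau$. Use $\sigma$ to identify the fibre of $f$ over a Weierstrass point with
$\ZZ/7\ZZ$. Then $\tau$ acts on it as $k\mapsto a-k$ for some $a$, with exactly one fixed point. So
$\tau$ has 6 fixed points in all, and $\tau^2=1$, being an element of $G$ with a fixed point. Thus
$x\circ f$ is a Galois covering whose group $\langle\sigma,\tau\rangle$ is dihedral of order 14. This
group preserves $(P,\Xi)$ and $B$, and
\begin{equation} \label{onB}
\sigma|_B=1,\qquad \tau|_B=-1 .
\end{equation}

The following group depends only on the polarized abelian variety:
$$
N(P,\Xi):=\{u\in\Aut(P,\Xi)\;:\; u \text{ is the identity on } K(\Xi)\}.
$$

\begin{lem} \label{group}
The group $N(P,\Xi)$ consists of the identity, the six generators of $G$, which have order $7$ on $P$,
and the elements $-\tau$ with $\tau$ a lift of $\iota$, which have order $2$ on $P$.
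\end{lem}

\begin{proof} (After \cite[Proposition 2.1]{bnos}.)
These elements lie in $N(P,\Xi)$ by \eqref{onB}, since $K(\Xi)\subset B$. By Lemma \ref{type},
$\sigma|_P$ has order 7. The element $-\tau|_P$ has square 1 and does not commute with $\sigma|_P$, so
it has order 2.

Conversely, let $u\in N(P,\Xi)$. The polarized automorphism $u\times\id$ of $P\times B$ is the identity
on the kernel $\{(a,-a):a\in K(\Xi)\}$ of the addition map. By (B) it descends to an automorphism
$\widetilde u$ of $J\tC$. This preserves $\Theta_{\tC}$, because pullback by an isogeny is injective on
N\'eron--Severi groups. By (C) we have $\widetilde u=\varepsilon v_*$ with $v\in\Aut(\tC)$ and
$\varepsilon=\pm1$.

The equality $\Nm_f\circ\,\widetilde u=\Nm_f$ holds on $P$ and on $B$, hence on $J\tC$. On cotangent
spaces it reads
$$
v^*f^*\omega=\varepsilon f^*\omega \qquad\text{for all } \omega\in H^0(C,\omega_C).
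$$
As $x$ is the ratio of two such forms, $v$ leaves the function $x\circ f$ invariant. Hence
$v\in\langle\sigma,\tau\rangle$. Finally $\widetilde u|_B=1$, so \eqref{onB} gives $\varepsilon=1$ if
$v\in G$, and $\varepsilon=-1$ if $v$ is a lift of $\iota$.
\end{proof}

Now fix any lift $\tau$ and consider the double covering
$$
q:\tC\ra Y:=\tC/\langle\tau\rangle .
$$
It has 6 ramification points, so $14=2(2g(Y)-2)+6$ and $Y$ has genus 3. Define
$$
\theta:=q_*\circ\sigma\circ q^*\in\End(JY).
$$

\begin{lem} \label{JY}
The map $q^*$ is an isomorphism of $JY$ onto $(1+\tau)P\subset P$. It pulls $\Xi$ back to $2\Theta_Y$,
and $q^*\theta=(\sigma+\sigma^{-1})q^*$.
\end{lem}

\begin{proof}
Injectivity and the statement on polarizations follow from (A). Since $q_*$ is surjective and
$q^*q_*=1+\tau$, the image of $q^*$ is $(1+\tau)(P+B)$, which is $(1+\tau)P$ by \eqref{onB}. Using
$\tau q^*=q^*$ we get
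$$
q^*\theta=(1+\tau)\sigma q^*=(\sigma+\sigma^{-1}\tau)q^*=(\sigma+\sigma^{-1})q^*. \qedhere
$$
\end{proof}

\section{A curve of negative self-intersection in $Y\times Y$}

The maps $q$ and $q\circ\sigma$ are double coverings $\tC\ra Y$, with involutions $\tau$ and
$\sigma^{-1}\tau\sigma=\tau\sigma^2$ respectively. Put
$$
\gamma:=(q,\,q\circ\sigma):\tC\ra Y\times Y,\qquad \Gamma:=\gamma(\tC).
$$

\begin{prop} \label{curve}
{\em (i)} The map $\gamma$ is an embedding, and $\Gamma^2=-2$.

{\em (ii)} The class of $\Gamma$ in $H^2(Y\times Y,\CC)$ is determined by $\theta$.
\end{prop}

\begin{proof}
(i) (Compare \cite[Section 2]{ap}.) If $\gamma(a)=\gamma(b)$ with $a\neq b$, then
$b=\tau a=\tau\sigma^2a$. If the differential of $\gamma$ vanishes at $a$, then $a=\tau a=\tau\sigma^2a$.
In both cases $\sigma^2a=a$, which is impossible as $f$ is \'etale. So $\Gamma$ is a smooth curve of
genus 8.

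The projections $p_1,p_2:Y\times Y\ra Y$ have degree 2 on $\Gamma$, and $\deg K_Y=4$. Hence
$K_{Y\times Y}\cdot\Gamma=2\cdot4+2\cdot4=16$, and adjunction gives
$$
\Gamma^2=2g(\Gamma)-2-K_{Y\times Y}\cdot\Gamma=14-16=-2 .
$$

(ii) By Poincar\'e duality and the K\"unneth formula, the class is determined by the degrees of $p_1$
and $p_2$ on $\Gamma$, which are 2, and by the integrals of $p_1^*\alpha\wedge p_2^*\beta$ over $\Gamma$
for $\alpha,\beta\in H^1(Y,\CC)=H^1(JY,\CC)$. By the definition of $\theta$, the class $\theta^*\beta$ is
the trace under $q$ of $(q\circ\sigma)^*\beta$. So the projection formula gives
$$
\int_\Gamma p_1^*\alpha\wedge p_2^*\beta=\int_{\tC}q^*\alpha\wedge(q\circ\sigma)^*\beta
=\int_Y\alpha\wedge\theta^*\beta . \qedhere
$$
\end{proof}

\section{The fibres of $\pr_{2,7}$}

Let $f':\tC'\ra C'$ be a second connected \'etale cyclic covering of degree 7 of a smooth curve of
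genus 2. We mark the objects attached to it with a prime.

\begin{thm} \label{inj}
Let $\varphi:(P,\Xi)\ra(P',\Xi')$ be an isomorphism of polarized abelian varieties. Then a unique
generator $\sigma'$ of the Galois group of $f'$ satisfies $\varphi\sigma=\sigma'\varphi$, and there is
an isomorphism $w:\tC\ra\tC'$ with $w\sigma=\sigma'w$. In particular the coverings $f$ and $f'$ are
isomorphic.
\end{thm}

\begin{proof}
Conjugation by $\varphi$ is an isomorphism $N(P,\Xi)\ra N(P',\Xi')$. By Lemma \ref{group} it takes
$\sigma$ to a unique generator $\sigma'$, and $-\tau$ to $-\tau'$ for a lift $\tau'$ of the
hyperelliptic involution of $C'$. We use these $\sigma'$ and $\tau'$ to define $q':\tC'\ra Y'$,
$\theta'$, $\gamma'$ and $\Gamma'$.

The map $\varphi$ sends $(1+\tau)P$ onto $(1+\tau')P'$. By Lemma \ref{JY} it induces an isomorphism
$\psi:JY\ra JY'$ with $\psi\theta=\theta'\psi$ and $\psi^*(2\Theta_{Y'})=2\Theta_Y$. The
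N\'eron--Severi group of $JY$ is torsion free, so $\psi^*\Theta_{Y'}=\Theta_Y$. By (C) we have
$\psi=\pm v_*$ for an isomorphism $v:Y\ra Y'$, and for either sign $v_*\theta=\theta'v_*$. Replacing
$q'$ by $v^{-1}\circ q'$, we may therefore assume that
$$
Y'=Y \quad\text{and}\quad \theta'=\theta .
$$

By Proposition \ref{curve}, the curves $\Gamma$ and $\Gamma'$ in $Y\times Y$ now have the same class,
and
$$
\Gamma\cdot\Gamma'=\Gamma^2=-2 .
$$
Distinct irreducible curves on a smooth projective surface have nonnegative intersection number. Hence
$\Gamma=\Gamma'$.

The isomorphism $w:=(\gamma')^{-1}\circ\gamma:\tC\ra\tC'$ satisfies $q'w=q$ and $q'\sigma'w=q\sigma$. So
it conjugates the involutions of these double coverings:
$$
w\tau w^{-1}=\tau',\qquad w\,\tau\sigma^2\,w^{-1}=\tau'(\sigma')^2 .
$$
It follows that $w\sigma^2w^{-1}=(\sigma')^2$. Taking fourth powers gives $w\sigma w^{-1}=\sigma'$.
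\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The assertions on the Prym variety and on the moduli spaces were proved in Section 2. By Theorem
\ref{inj} the morphism $\pr_{2,7}$ is injective, whether or not a generator of $G$ is part of the
data. An injective morphism of irreducible complex varieties of the same dimension is dominant of degree
1, that is, birational. Since $\cB_D$ is normal, Zariski's main theorem shows that $\pr_{2,7}$ is an
open embedding.
\end{proof}

The remarks that follow are not used in the proof.

\begin{rem}
The discrepancy with \cite{lo} is not a matter of conventions. Theorem \ref{inj} does not assume
$\varphi$ to be equivariant, so even the map $f\mapsto(P,\Xi)$ to the moduli space $\cA_D$ of polarized
abelian varieties is injective on isomorphism classes of coverings. If one marks a generator on the
source only, the fibres have at most 3 points, since $\tau$ conjugates $\sigma$ to $\sigma^{-1}$.

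Theorem \ref{main} concerns coarse moduli spaces. The ramification along the bielliptic locus found in
\cite{a} concerns deformation spaces, and the coverings in that locus have an extra automorphism.
\end{rem}

\begin{rem}
In \cite[Section 9]{lo} (we use the numbering of the arXiv version) the degree is obtained as $2+8$.
Each summand is the degree attributed to a map from a curve in the special fibre to a line $\PP^1$ of
normal directions in $\cB_D$. These maps are read off from the coefficient of $dx\,dy$, where $x$ and
$y$ are coordinates on the two branches of a node.

For the first summand, $C$ is an elliptic curve $E$ with two points glued, and $\tC$ is a cycle of seven
copies of $E$. The Prym differential $\Omega_i$ is $\rho^{ij}dz$ on the $j$-th copy, where $\rho$ is a
primitive 7-th root of unity. The coefficient in question for the symmetric product
$\Omega_i\cdot\Omega_{7-i}$ is thus $\rho^i+\rho^{-i}$, whichever points are glued. So the resulting map
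to $\PP^1$ is constant, whereas \cite[Proposition 9.1]{lo} identifies it with a projection of degree 2
of a plane cubic. For the second summand, \cite[Proposition 9.2]{lo} identifies the map with the
$j$-invariant $X_0(7)\ra\PP^1$, of degree 8. The reason given is that the local ring at the node
determines the curve, and this does not determine the values of the map.
\end{rem}

\begin{rem}
The constructions of Sections 3 and 4 apply to a connected \'etale cyclic covering of any odd degree
$n\geq3$ of a hyperelliptic curve of genus $g\geq 2$. Then $\tau$ has $2g+2$ fixed points, $Y$ has genus
$\frac12(n-1)(g-1)$, and adjunction gives
$$
\Gamma^2=8-2(g-1)(n-2),
$$
as in \cite{ap} for $n$ prime. So the proof of Theorem \ref{inj} gives injectivity whenever
$(g-1)(n-2)>4$. This includes the injectivity statements of \cite{s}. The remaining pairs $(g,n)$ are
$(2,5)$ and $(g,3)$ with $g\leq5$, and for each of them the Prym map is known not to be injective
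\cite{ap,s}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{a} D. Agostini, {\it On the Prym map for cyclic covers of genus two curves}, arXiv:2001.06264.

\bibitem{ap} A. Albano, G. P. Pirola, {\it Dihedral monodromy and Xiao fibrations}, Ann. Mat. Pura Appl.
195 (2016), 1255--1268; arXiv:1406.6308.

\bibitem{bl} Ch. Birkenhake, H. Lange, {\it Complex Abelian Varieties}, second edition, Grundlehren Math.
Wiss. 302, Springer, 2004.

\bibitem{bnos} P. Bor\'owka, J. C. Naranjo, A. Ortega, A. Shatsila, {\it Finiteness and injectivity of
Prym maps for cyclic coverings}, arXiv:2510.01330.

\bibitem{ds} R. Donagi, R. Smith, {\it The structure of the Prym map}, Acta Math. 146 (1981), 25--102.

\bibitem{f} C. Faber, {\it Prym varieties of triple cyclic covers}, Math. Z. 199 (1988), 61--79.

\bibitem{lo} H. Lange, A. Ortega, {\it The Prym map of degree-$7$ cyclic coverings}, Algebra Number
Theory 10 (2016), 771--801; arXiv:1501.07511.

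\bibitem{m} J. S. Milne, {\it Jacobian varieties}, in: Arithmetic Geometry (G. Cornell, J. H. Silverman,
eds.), Springer, 1986, 167--212.

\bibitem{nops} J. C. Naranjo, A. Ortega, G. P. Pirola, I. Spelta, {\it Simplicity of some Jacobians with
many automorphisms}, preprint.

\bibitem{nos} J. C. Naranjo, A. Ortega, I. Spelta, {\it Cyclic coverings of genus $2$ curves of Sophie
Germain type}, Forum Math. Sigma 12 (2024), e64.

\bibitem{o} A. Ortega, {\it Vari\'et\'es de Prym associ\'ees aux rev\^etements $n$-cycliques d'une courbe
hyperelliptique}, Math. Z. 245 (2003), 97--103.

\bibitem{r} J. Ries, {\it The Prym variety for a cyclic unramified cover of a hyperelliptic Riemann
surface}, J. Reine Angew. Math. 340 (1983), 59--69.

\bibitem{s} A. Shatsila, {\it Theta-duality and Prym-Torelli for cyclic covers of hyperelliptic curves},
arXiv:2609.14135.

\end{thebibliography}

\end{document}
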